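\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mi}{\mathfrak{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Submanifolds that are covered by many circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubbes listed the possible numbers of circles through a general point of a surface, and
showed that this number is at most six if it is finite. We extend the count to submanifolds
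of any dimension $m$ and any codimension. A general point lies on at most
$3\,(2m)!/2^m-2\,m!^2$ isolated circles. This bound is attained by complex circles, and it
is asymptotically attained by real circles. For the complete intersections that generalize
the nonsingular Darboux cyclides to dimension $m\geq3$, we show that the possible numbers of
real circles are the even integers in an interval. We determine its lower end exactly and
its upper end asymptotically.
\end{abstract}

\tableofcontents

\section{Introduction}

Villarceau observed in 1848 that four circles pass through each point of a torus of
revolution. In 1980 Blum found surfaces with six circles through each point, and he
conjectured that no larger finite number occurs \cite{blum}. Takeuchi proved this for
surfaces of genus one in $\R^3$ \cite{tak}. Building on \cite{sch}, Lubbes proved it in
$\R^n$ by listing the \emph{types} $(\lambda,d,n)$ of all surfaces with $\lambda\geq2$
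circles through a general point, where $d$ is the degree in the $n$-sphere
\cite[Theorem~1]{lub}. The largest finite values of $\lambda$ in his list belong to the
Darboux cyclides, which have type
\begin{equation}\label{eq:lub}
(\lambda,4,3)\quad\text{with}\quad 2\leq\lambda\leq6.
\end{equation}
In this article we extend the bound on $\lambda$ and the series \eqref{eq:lub} from surfaces
to submanifolds of arbitrary dimension.

Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\R^n$ and $\C^n$. We embed $\R^n$
via $x\mapsto(1:x:\ip xx)$ into the \emph{M\"obius quadric}
\[
\S^n:=\{(x_0:x:x_\infty)\in\P^{n+1}\mid x_0x_\infty=\ip xx\}.
\]
Lines in $\R^n$ count as circles. A \emph{complex circle} is a nonsingular conic that is the
intersection of $\S^n$ with a complex plane.

\begin{definition}
Let $Z\subset\R^n$ be a real analytic submanifold and let $p\in Z$. A complex circle through
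$p$ is \emph{contained in} $Z$ if its germ at $p$ lies in the complexification of $Z$. It is
\emph{isolated} if it is an isolated point of the variety of all such complex circles
through $p$. We call $Z$ \emph{$\lambda$-circled} if it contains exactly $\lambda$ real
circles through almost every point. A \emph{piece} of a real variety $X\subset\S^n$ is a
nonempty open subset, in the Euclidean topology, of its nonsingular real points in $\R^n$.
A $\lambda$-circled piece has \emph{type} $(\lambda,d,n)$ if $X$ has degree $d$ and spans
$\P^{n+1}$.
\end{definition}

We use pieces because the number of real circles may vary along a variety.

A \emph{multidegree} is a tuple $e=(e_1,\ldots,e_c)$ of integers $e_i\geq2$. We associate to
it the numbers $n:=1+\sum e_i$, $m:=n-c$, $d:=2\prod e_i$ and
\[
e!:=\prod_i e_i!,\qquad A(e):=\prod_i\frac{(2e_i)!}{2^{e_i}},\qquad N(e):=3A(e)-2\,e!^2.
\]
An \emph{$e$-cyclide} is a complete intersection of $\S^n$ with real hypersurfaces of degrees
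$e_1,\ldots,e_c$ that is nonsingular as a complex variety. It has dimension $m$ and degree
$d$, and it spans $\P^{n+1}$. The $(2)$-cyclides are the nonsingular Darboux cyclides.

\begin{theorem}\label{thm:types}
For each multidegree $e$ with $m\geq3$ there is an even integer $M(e)$ such that a piece of
type $(\lambda,d,n)$ exists on some $e$-cyclide if and only if
\[
\lambda\text{ is even}\quad\text{and}\quad e!\leq\lambda\leq M(e).
\]
We have $A(e)\leq M(e)\leq N(e)$. Moreover, $M(e)/A(e)\to3$, and hence $M(e)/N(e)\to1$, as
$m\to\infty$, uniformly in $e$.
\end{theorem}

\begin{example}
Threefolds realize the types $(\lambda,6,4)$ for all even $6\leq\lambda\leq90$ and
$(\lambda,8,5)$ for all even $4\leq\lambda\leq36$. Fourfolds realize $(\lambda,8,5)$ for all
even $24\leq\lambda\leq2520$.
\end{example}

We will see that $N(e)$ is the number of complex circles through a general point of a general
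$e$-cyclide. Thus surfaces are exceptional in two ways. At most six of the ten complex
circles on a $(2)$-cyclide are real, and the value $\lambda=4$ requires singularities
\cite{lub}. In high dimension almost all of the complex circles can be real, and for $m\geq3$
no even value is skipped.

Our second theorem says that no submanifold has more isolated circles than the cyclides of
multidegree $(m)$. We do not assume that the submanifold is algebraic. We put
\[
N_m:=N((m))=\frac{3\,(2m)!}{2^m}-2\,m!^2,\qquad\text{so that}\quad N_2=10,\quad N_3=198,\quad N_4=6408.
\]

\begin{theorem}\label{thm:bound}
If $Z\subset\R^n$ is a real analytic submanifold of dimension $m\geq2$, then the following
holds for almost every $p\in Z$.
\begin{itemize}
\item[\bf a)] $Z$ contains at most $N_m$ isolated complex circles through $p$. Equality holds
if $Z$ is a piece of a general $(m)$-cyclide.
\item[\bf b)] The number of real circles in $Z$ through $p$, whether isolated or not, is
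either infinite or at most $(2m+1)(4m+1)^{2m}$.
\end{itemize}
\end{theorem}

Together the two theorems give an asymptotic answer to Blum's problem for $m$-folds.

\begin{corollary}\label{cor:blum}
For $m\geq2$, let $B(m)$ be the largest finite $\lambda$ for which there exists, in some
$\R^n$, a $\lambda$-circled piece of a nonsingular $m$-dimensional variety $X\subset\S^n$. Then
\[
\frac{(2m)!}{2^m}\leq B(m)\leq N_m\qquad\text{and}\qquad B(m)=(3-o(1))\,\frac{(2m)!}{2^m}.
\]
The same holds if the maximum is taken over all $\lambda$-circled real analytic submanifolds
of dimension $m$ that contain finitely many complex circles through almost every point.
\end{corollary}

\begin{remark}
We do not determine the exact values of $M(e)$ and $B(m)$ for $m\geq3$, nor the types of all
$m$-folds. For $m=2$ the real bound $6$ of \cite{lub} does not follow from our arguments.
A singular variety may have finitely many real circles but infinitely many complex circles
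through a general point. If such varieties are admitted, then Theorem~\ref{thm:bound}b and
Corollary~\ref{cor:blum} only show that the maximum is $(2m)!\exp(O(m))$.
\end{remark}

The classifications in \cite{sch,lub,sko,kol,fls} concern surfaces, and higher dimensional
generalizations are asked for in \cite[Section~1]{kol}. The number $N_2=10$ goes back to
Darboux \cite{dar} and Montaldi \cite{mon}, who counted circles that have five-point contact
with a surface in $\R^3$. For projective varieties of dimension $m$, Hwang gave an effective
bound, depending only on $m$ and the degree of the curves, for the number of curves through a
general point \cite{hwa}. Landsberg proved the sharp bound $m!$ for lines, by showing that an
unexpectedly large family of osculating lines lies in the variety \cite{lan}. We follow his
strategy in \S\ref{sec:contact}. Complex conics on complete intersections can also be counted
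with quantum cohomology \cite{giv}, so we claim no novelty for the number $N(e)$ itself. The
lower bound $e!$ is a signed count in the spirit of those for real lines in \cite{fk,ot}. The
main new construction is in \S\ref{sec:many}, where the law of large numbers is used to make
almost all circles real. The theorems are proven in \S\ref{sec:results}.

\section{Equations for circles}\label{sec:eq}

In this section we describe the circles through the origin $o:=(1:0:0)$ by weighted
homogeneous equations, and we prove a B\'ezout inequality for such equations.

We consider vectors $a,b\in\C^n$ and a scalar $w$, to which we assign the \emph{weights} $1$,
$2$ and $2$, respectively. A \emph{solution} of a weighted homogeneous system is a point of
the corresponding weighted projective space. The point $(a,b,w)=(0,0,1)$ is called the
\emph{vertex}. A solution with $a\neq0$ is \emph{nondegenerate} if the Jacobian matrix of the
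system in a chart $a_i=1$ is invertible at this solution. We set
\[
\gamma(t):=(1+wt^2,\ at+bt^2,\ \ip aa\,t^2),\qquad g_3:=\ip ab,\qquad g_4:=w\ip aa-\ip bb.
\]

\begin{lemma}\label{lem:circle}
The curves $\gamma$ define a bijection between the complex circles through $o$ and the
solutions of $g_3=g_4=0$ with $\ip aa\neq0$. The real circles correspond to the real solutions
with $a\neq0$.
\end{lemma}

\begin{proof}
We parametrize a complex circle by quadratic polynomials with value $(1,0,0)$ at $t=0$. A
unique substitution $t\mapsto t/(1+st)$ removes the linear term of $x_0$, and afterwards only
the scalings of $t$ remain. Thus $x_0=1+wt^2$ and $x=at+bt^2$. The equation
$x_0x_\infty=\ip xx$ is then equivalent to $x_\infty=\ip aa\,t^2$ and $g_3=g_4=0$. The three
coefficient vectors of $\gamma$ span a plane that meets $\S^n$ in a nonsingular conic if
$\ip aa\neq0$, and a linear subspace of $\S^n$ otherwise. The same argument works over $\R$.
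\end{proof}

Let $E_j$ be the space of polynomials of weight $j$ whose monomials all have ordinary degree
at least $\lceil j/2\rceil$ in $(a,b)$. The \emph{leading form} $h^\circ$ of $h\in E_j$ is the
homogeneous part of degree $\lceil j/2\rceil$ of $h(a,b,1)$. We have $g_3\in E_3$, $g_4\in E_4$
and, with $\Mi$ the imaginary unit,
\begin{equation}\label{eq:g}
g_4^\circ\pm2\Mi\,g_3^\circ=\ip{a\pm\Mi b}{a\pm\Mi b}.
\end{equation}

\begin{lemma}\label{lem:expand}
Let $f=\sum_{r\geq1}f_{(r)}$ be a power series on $\C^n$, where $f_{(r)}$ is homogeneous of
degree $r$. Define polynomials $f_j(a,b,w)$ by the identity of power series in $t$
\[
f\Big(\frac{at+bt^2}{1+wt^2}\Big)=\sum_{j\geq1}f_j\,\frac{t^j}{(1+wt^2)^{\lceil j/2\rceil}}.
\]
Then $f_j\in E_j$ and
$f_{2r}^\circ\mp\Mi f_{2r-1}^\circ=(\pm\Mi)^{-r}f_{(r)}(a\pm\Mi b)$.
\end{lemma}

\begin{proof}
Scaling $t$ shows that $f_j$ has weight $j$. The polynomials
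$t^j(1+wt^2)^{r-\lceil j/2\rceil}$ with $1\leq j\leq2r$ are related to $t,\ldots,t^{2r}$ by a
unitriangular matrix over $\C[w]$. Hence
\[
t^rf_{(r)}(a+bt)=\sum_{j\leq2r}c_j\,t^j(1+wt^2)^{r-\lceil j/2\rceil},
\]
where each $c_j$ is homogeneous of degree $r$ in $(a,b)$. Thus $f_{(r)}$ contributes to $f_j$
only if $r\geq j/2$. For the last assertion we substitute $w=1$ and $t=\pm\Mi$.
\end{proof}

\begin{lemma}\label{lem:bezout}
Suppose that $a,b\in\C^r$ and $h_i\in E_{j_i}$ for $1\leq i\leq2r$, where at least $r$ of the
positive weights $j_i$ are even. Then the number of isolated solutions of
$h_1=\cdots=h_{2r}=0$ with $a\neq0$ is at most
\[
2^{-r-1}\prod_i j_i-\tfrac12\prod_i\lceil j_i/2\rceil.
\]
Equality holds if all solutions with $a\neq0$ are nondegenerate, the vertex is the only other
solution, and the leading forms have no nontrivial common zero.
\end{lemma}

\begin{proof}
Isolated solutions of a square system persist under small perturbations, so for the inequality
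we may assume that the $h_i$ are general. As $E_j$ contains $a_1^j,\ldots,a_r^j$, there are
finitely many solutions with $a\neq0$. On $a=0$ the $h_i$ of even weight restrict to general
forms in $b$, so that the vertex is the only other solution.

We substitute $b_i=\beta_i^2$ and $w=\omega^2$. By B\'ezout's theorem the resulting system has
$\prod j_i$ solutions in $\P^{2r}$, counted with multiplicity. In a chart $a_i=1$ the
substitution is finite and flat of degree $2^{r+1}$. Therefore each solution with $a\neq0$
contributes at least $2^{r+1}$, with equality if it is nondegenerate. In the chart $\omega=1$
we see in the same way that the vertex contributes $2^r\mu$, where $\mu$ is the intersection
multiplicity of the $h_i(a,b,1)$ at the origin. By \cite[Corollary~12.4]{ful} we have
$\mu\geq\prod\lceil j_i/2\rceil$, with equality if the leading forms have no nontrivial common
zero.
\end{proof}

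\section{Contact with circles}\label{sec:contact}

In this section we prove the upper bounds of Theorem~\ref{thm:bound}. These assertions are
local. We may thus assume that the complexification $Z_\C$ of $Z$ is the zero set of a
holomorphic submersion $f$ from an open subset of $\C^n$ to $\C^{n-m}$, which is real on $\R^n$.

For $p\in Z$, let $W_k\subset\C^{2n+1}$ be the set of $(a,b,w)$ such that $g_3=g_4=0$,
$\ip aa\neq0$ and
\[
f\Big(p+\frac{at+bt^2}{1+wt^2}\Big)=O(t^{k+1}).
\]
The complex circles through $p$ that are contained in $Z$ are the orbits in
$W_\infty:=\bigcap_kW_k$ of the weighted action of $\C^*$.

\begin{lemma}\label{lem:contact}
For almost every $p\in Z$ and all $k\geq2$, the dimension of $W_k\setminus W_\infty$ is at most
$2m+1-k$. In particular, $W_{2m+1}=W_\infty$.
\end{lemma}

\begin{proof}
Let $\iota(y):=y/\ip yy$ be the inversion. For $u,v\in\C^n$ with $\ip uu\neq0$ we consider the
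curve $\zeta(t):=p+\iota(u/t+v)$, which is holomorphic at $t=0$. Let $P_k$ be the analytic set
of all $(p,u,v)$ with $p\in Z_\C$ and $f(\zeta(t))=O(t^{k+1})$. Adding a multiple of $u$ to $v$
reparametrizes $\zeta$. If $\ip uv=0$, then $\zeta$ is the curve in the definition of $W_k$,
with $(a,b,w)=(u,v,\ip vv)/\ip uu$. Hence the fiber of $P_k$ over $p$ is isomorphic to
$\C\times W_k$.

Each $P_k$ is a countable union of complex manifolds on which the projection to $Z_\C$ has
constant rank. The images of those of rank less than $m$ lie in countably many complex
manifolds of dimension less than $m$, and these meet $Z$ in a set of measure zero. We choose
$p$ outside these sets for all $k$. Then every point of $P_k$ over $p$ lies on a submanifold
of $P_k$ that projects submersively to $Z_\C$.

We fix $(u,v)$ and let $D(t)$ be the differential of $\iota$ at $y:=u+vt$. Let $\cV$ be the
space of vector fields $D(t)q(t)$ along $\zeta$, where $q\in\C[t]^n$ has degree at most two,
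and let $\cV_0\subset\cV$ consist of the fields that vanish at $t=0$. We have the following
three facts.
\begin{itemize}
\item A variation of $(u,v)$ changes $\zeta$ by $D(t)(\dot ut+\dot vt^2)$. Such variations
therefore form the space $\cV_0$, and $\cV_0\subset t\cV$.
\item The derivative $\zeta'=-D(t)u$ lies in $\cV$.
\item Constant fields lie in $\cV$, since $D(t)^{-1}z=\ip yy z-2\ip yz y$.
\end{itemize}
We define the \emph{order} of $\sigma\in\cV$ as the vanishing order at $t=0$ of
$df_{\zeta(t)}(\sigma(t))$.

Now suppose that $f(\zeta(t))$ vanishes to order exactly $l+1$, where $k\leq l<\infty$. By the
choice of $p$, applied to $P_l$, every vector in $T_pZ_\C$ is the value at $t=0$ of a field in
$\cV$ of order at least $l+1$. If $\sigma\in\cV$ has order $j$ with $1\leq j\leq l$, then
$\sigma(0)\in T_pZ_\C$. By subtracting such a field we obtain $\sigma_j\in\cV_0$ of the same
order $j$, and then $\sigma_j/t\in\cV$ has order $j-1$. Since $\zeta'$ has order $l$, it
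follows by descending induction that $\cV_0$ contains fields of each of the orders
$1,\ldots,l$.

Consider the Jacobian matrix, with respect to $(u,v)$, of the coefficients of $t,\ldots,t^k$
in $f(\zeta(t))$. The rows that belong to $t$ and $t^2$ have rank $2(n-m)$, because
$df_p\circ D(0)$ is surjective. The fields $\sigma_3,\ldots,\sigma_k$ lie in the kernel of
these rows and have linearly independent images. The total rank is thus at least
$2(n-m)+k-2$, so that the fiber of $P_k$ has dimension at most $2m+2-k$ at $(u,v)$. This
proves the first assertion. The second follows as the $\C^*$-orbits have dimension one.
\end{proof}

\begin{proposition}\label{prp:upper}
The upper bounds in Theorem~\ref{thm:bound} hold at every point $p$ that satisfies the
conclusion of Lemma~\ref{lem:contact}.
\end{proposition}

\begin{proof}
After a Euclidean motion we have $p=o$ and $f=x''-\phi(x')$, where
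$(x',x'')\in\C^m\times\C^{n-m}$ and $\phi$ has no constant or linear term. On $W_2$ we have
$a''=0$ and $b''=\phi_{(2)}(a')$. This substitution preserves the spaces $E_j$, and we use it
to identify $W_2$ with the set $\{g_3=g_4=0,\ \ip{a'}{a'}\neq0\}$ in $\C^{2m+1}$. This set has
dimension $2m-1$. The subset $W_j$ is cut out by the components of the vectors $f_3,\ldots,f_j$
from Lemma~\ref{lem:expand}. Hence it is also cut out by the components of the vectors
$(a_i')^{j-l}f_l$ with $3\leq l\leq j$ and $1\leq i\leq m$, and these lie in $E_j$.

Let $U$ be the complement in $W_2$ of the components of $W_\infty$ of dimension at least two.
By Lemma~\ref{lem:contact} we have $\dim(W_j\cap U)\leq2m+1-j$ for $j\leq2m$. We successively
choose $h_j\in E_j$ for $3\leq j\leq2m$ such that $h_j$ vanishes on $W_j$ and
\[
\dim\big(U\cap\{h_3=\cdots=h_j=0\}\big)\leq2m+1-j.
\]
This is possible, since no component of dimension $2m+2-j$ of the previous zero set lies in
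$W_j$, so that a general linear combination of the above equations for $W_j$ vanishes on none
of these components. Each isolated complex circle is now an isolated solution of
$g_3=g_4=h_3=\cdots=h_{2m}=0$. Exactly $m$ of these $2m$ equations have even weight. By
Lemma~\ref{lem:bezout} the number of isolated complex circles is at most
\[
2^{-m-1}\cdot12\cdot\tfrac12(2m)!-\tfrac12\cdot4\,m!^2=N_m.
\]

Since $W_\infty=W_{2m+1}$, the real circles are represented by the points of $\R^{2m+1}$ with
$\ip{a'}{a'}=1$ and $g_3=g_4=f_3=\cdots=f_{2m+1}=0$. These equations have degree at most
$2m+1$. A subset of $\R^s$ that is defined by equations of degree at most $\delta$ has at most
$\delta(2\delta-1)^{s-1}$ connected components \cite[Theorem~2]{mil}. This gives the bound in
Theorem~\ref{thm:bound}b.
\end{proof}

\section{Cyclides}\label{sec:cyclides}

In this section we count the complex circles on a general $e$-cyclide. We then determine the
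minimal number of real circles and show that no even number above it is skipped.

We fix a multidegree $e$. Let $\cF$ be the vector space of tuples $F=(F_1,\ldots,F_c)$ of real
forms in $(x_0,x,x_\infty)$ such that $F_i$ has degree $e_i$ and vanishes at $o$. The circles
through $o$ in the zero set of $F$ are described by the system
\[
\Sigma(F):\qquad g_3=g_4=0,\qquad F_i(\gamma(t))\equiv0\quad(1\leq i\leq c).
\]
It consists of $2+2\sum e_i=2n$ equations. Put $f^i(x):=F_i(1,x,\ip xx)$. Modulo $g_3$ and
$g_4$, the coefficients of $F_i(\gamma(t))$ are related by a unitriangular matrix to the
polynomials $f^i_1,\ldots,f^i_{2e_i}$ of Lemma~\ref{lem:expand}. We use the latter equations
when we speak of the leading forms of $\Sigma(F)$.

We call $F$ \emph{line-free} if the map
\[
\Phi\colon\C^n\to\C^n,\qquad
\alpha\mapsto\Big(\ip\alpha\alpha,\ \big(f^i_{(r)}(\alpha)\big)_{i\leq c,\,1\leq r\leq e_i}\Big)
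\]
vanishes only at the origin. This means that $F$ vanishes on no complex line
$\{(1:s\alpha:0)\}$ of $\S^n$ through $o$. We call $F$ \emph{regular} if it is line-free and
all real solutions of $\Sigma(F)$ with $a\neq0$ are nondegenerate. In this case we denote the
number of these solutions by $\lambda(F)$. We define $M(e)$ as the maximum of $\lambda(F)$ over
all regular $F$. By Lemma~\ref{lem:bezout},
\begin{equation}\label{eq:M}
M(e)\leq2^{-n-1}\cdot12\prod(2e_i)!-2\,e!^2=N(e).
\end{equation}

\begin{lemma}\label{lem:vertex}
If $F$ is line-free, then the leading forms of $\Sigma(F)$ have no nontrivial common zero.
Moreover, the vertex has a neighborhood that contains no other solution, and this neighborhood
can be kept fixed under small perturbations of $F$ and $\ip\cdot\cdot$. This also holds if
$\ip\cdot\cdot$ is replaced throughout by a degenerate symmetric bilinear form.
\end{lemma}

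\begin{proof}
By \eqref{eq:g} and Lemma~\ref{lem:expand}, the leading forms vanish if and only if
$\Phi(a+\Mi b)=\Phi(a-\Mi b)=0$. Hence there is $\kappa>0$ such that at each $z=(a,b)$ some
leading form satisfies $|h^\circ(z)|\geq\kappa|z|^{\deg h^\circ}$. The remaining terms of
$h(z,1)$ are $O(|z|^{1+\deg h^\circ})$. Both estimates are locally uniform in the coefficients.
\end{proof}

\begin{proposition}\label{prp:complex}
A general $e$-cyclide contains exactly $N(e)$ complex circles through a general point.
\end{proposition}

\begin{proof}
As $\S^n$ is homogeneous, it suffices to consider the point $o$ and a general complex tuple
$F$. Containing a given line through $o$ imposes $n-1$ independent conditions on $F$, and
containing a given conic through $o$ imposes $2n-2$. The lines of $\S^n$ through $o$ form a
family of dimension $n-2$, so $F$ is line-free.

Suppose that a solution other than the vertex has $\ip aa=0$, so that also $\ip ab=\ip bb=0$.
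If $a$ and $b$ are linearly dependent, then $\gamma$ covers a line, which we have excluded.
Otherwise $\gamma$ is a conic that belongs to a family of dimension $2n-3$, and a general $F$
vanishes on no such conic. So all solutions other than the vertex are complex circles.

The complex circles through $o$ form a manifold of dimension $2n-2$, and the pairs $(C,F)$ with
$F|_C=0$ form a vector bundle over it. By generic smoothness the solutions are nondegenerate
for general $F$. The assertion now follows from Lemmas~\ref{lem:bezout} and~\ref{lem:vertex}.
\end{proof}

Let $\cI$ be the real manifold of pairs $(C,F)$, where $C$ is a real circle through $o$ and
$F\in\cF$ vanishes on $C$. It has the same dimension as $\cF$. Let $\pi\colon\cI\to\cF$ be the
projection and let $\cN\cong\mathcal O_{\P^1}(2)^{n-1}$ be the normal bundle of $C$ in $\S^n$.
The linearization of $\Sigma(F)$ at $C$ is the map
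\begin{equation}\label{eq:lin}
H^0(\cN(-o))\to\bigoplus_iH^0\big(\mathcal O_{\P^1}(2e_i)(-o)\big),\qquad\sigma\mapsto(dF_i(\sigma))_i.
\end{equation}
The image of $d\pi$ consists of the tuples whose restriction to $C$ lies in the image of
\eqref{eq:lin}. In particular, the critical points of $\pi$ are the degenerate solutions.

\begin{lemma}\label{lem:proper}
The tuples that are not line-free have codimension at least two in $\cF$, and $\pi$ is proper
over the line-free tuples. The regular tuples form a dense open set on which $\lambda(F)$ is
locally constant.
\end{lemma}

\begin{proof}
The lines of $\S^n$ through $o$ are non-real and depend on $2n-4$ real parameters. If $F$
vanishes on such a line, then it vanishes on the conjugate line as well, and these are $2n-2$
independent real conditions.

We normalize real solutions by $\ip aa=1$, so that $w=\ip bb$. If $w\to\infty$, then the
equivalent point $(a/\sqrt w,b/w,1)$ tends to the vertex. Hence $w$ is bounded, locally
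uniformly in line-free $F$, by Lemma~\ref{lem:vertex}. This proves properness. The last
assertion follows from Sard's theorem and the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:min}
If $F$ is regular, then $\lambda(F)\geq e!$.
\end{lemma}

\begin{proof}
The polynomials $g_3$, $g_4$ and $f^i_j$ define a map from the unit sphere in $\R^{2n+1}$ to
$\R^{2n}$. Its zeros are $(0,0,\pm1)$ and two points for each circle, and the sum of their
local degrees is zero. Each of the $2\lambda(F)$ zeros that belong to circles has local degree
$\pm1$. The local degree at $(0,0,-1)$ is zero, since $g_4\leq0$ near this point. Up to sign,
the local degree at $(0,0,1)$ equals that of the leading forms, by the estimates in the proof
of Lemma~\ref{lem:vertex}. By \eqref{eq:g} and Lemma~\ref{lem:expand} these forms are, up to an
invertible linear map, the real and imaginary parts of $\Phi(a+\Mi b)$. The holomorphic map
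$\Phi$ has degree $2\,e!$, and therefore $2\lambda(F)\geq2\,e!$.
\end{proof}

In our constructions we decompose $\R^n$ as a product with coordinates $(x,y)$, and we use the
bilinear form
\begin{equation}\label{eq:delta}
\ip{(x,y)}{(\tilde x,\tilde y)}_\delta:=\ip x{\tilde x}+\delta\ip y{\tilde y}
\end{equation}
in the definitions of $\gamma$, $g_3$ and $g_4$. For $\delta>0$ this is the standard form after
a rescaling of $y$. Nondegenerate real solutions for $\delta=0$ persist for small $\delta>0$.
We write $a,b$ for the $x$-parts of the unknown vectors. If $\delta=0$, then the $y$-parts do
not occur in $g_3$, $g_4$ or $x_\infty(\gamma)$. For each coordinate $y_{ij}$ of $y$ we put
$Y_{ij}:=x_0+y_{ij}$. Instead of the $y$-parts we use as unknowns the coefficients of the
polynomials $Y_{ij}(\gamma)$, which have degree at most two and constant term $1$.

\begin{lemma}\label{lem:examples}
There exist regular tuples with $\lambda(F)=e!$ and with $\lambda(F)=A(e)$.
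\end{lemma}

\begin{proof}
We take $x\in\R$ and $y=(y_{ij})_{i\leq c,\,j\leq e_i}$, and we set
\[
F_i:=\prod_{j=1}^{e_i}Y_{ij}-\prod_{j=1}^{e_i}(x_0\pm j\,x_\infty),
\]
with the same sign in all factors. First let $\delta=0$. If $\Phi(\alpha)=0$, then the $x$-part
of $\alpha$ vanishes and $\prod_j(1+s\alpha_{ij})\equiv1$ for all $i$. Hence $\alpha=0$, and $F$
is line-free.

We determine the real solutions with $w\geq0$. If $a=0$, then $b=0$ and
$\prod_jY_{ij}(\gamma)=(1+wt^2)^{e_i}$. This forces $Y_{ij}(\gamma)=1+wt^2$, so the solution is
the vertex. If $a=1$, then $b=w=0$ and $\prod_jY_{ij}(\gamma)=\prod_j(1\pm jt^2)$. The solutions
are the ordered factorizations of the right hand sides into real quadratic factors with
constant term $1$. They are nondegenerate, since the factors are pairwise coprime. Their
number is $e!$ for the sign $+$ and $A(e)$ for the sign $-$.

For $\delta>0$ every real circle has $w\geq0$. It follows from compactness and
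Lemma~\ref{lem:vertex} that no further real circles appear for small $\delta>0$.
\end{proof}

\begin{lemma}\label{lem:wall}
If $m\geq3$, then the values of $\lambda(F)$ for regular $F$ are exactly the even integers from
$e!$ to $M(e)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\cF$ be the semialgebraic set of critical values of $\pi$. We stratify the
critical set so that $\pi$ has constant rank on each stratum. There is a closed semialgebraic
set $\Delta'$ of codimension at least two that contains
\begin{itemize}
\item[(i)] the tuples that are not line-free,
\item[(ii)] the points of $\Delta$ at which it is not a smooth hypersurface, and the images of
the strata of rank less than $\dim\cF-1$, and
\item[(iii)] the tuples $F$ for which there exist $(C,F)\in\cI$ and a real point $q\in C$ such
that $dF_1,\ldots,dF_c$ are linearly dependent on $T_q\S^n$.
\end{itemize}
For (iii) we note that, for fixed $(C,q)$, the $dF_i$ are $c$ arbitrary vectors in a conormal
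space of dimension $n-1$. Their dependence has codimension $n-c=m$. As $q$ varies we get
codimension at least $m-1\geq2$.

We claim that $F\in\Delta\setminus\Delta'$ has only one critical preimage. By (ii), the image
of $d\pi$ at each critical preimage $(C,F)$ is the hyperplane $T_F\Delta$. Let $\xi\neq0$ be a
linear form on $\cF$ with this kernel. Then $\xi$ annihilates all tuples that vanish on $C$.
Suppose that $(C',F)$ is a second critical preimage. The sum of the ideals of $C$ and $C'$ is
generated by the equation of $\S^n$ and the equations of the intersection of their planes.
Since $\xi\neq0$, this intersection is a real line, and it meets $\S^n$ in $o$ and a second
real point $q$, which may coincide with $o$. Thus $\xi$ is obtained by restricting a tuple to
the target of \eqref{eq:lin}, evaluating these sections at $q$, and taking a linear combination
with coefficients $s_i$ that are not all zero. But $\xi$ annihilates the image of
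\eqref{eq:lin}, and $\cN(-o)$ is globally generated. Hence $\sum s_i\,dF_i=0$ at $q$. This
contradicts (iii) and proves the claim.

We join two regular tuples by a path that avoids $\Delta'$ and crosses $\Delta$ transversally
in finitely many points. Its preimage in $\cI$ is a compact curve without singularities. Over
each crossing this curve has exactly one critical point, and each of the two half-branches at
this point lies over one side of the crossing. So $\lambda(F)$ changes by $0$ or $\pm2$. As
$e!$ is even, the assertion follows from Lemmas~\ref{lem:min} and~\ref{lem:examples}.
\end{proof}

\section{Constructing many real circles}\label{sec:many}

In this section we gain the missing factor $3$ over Lemma~\ref{lem:examples}. We first solve an
easier problem, in which the equations may be arbitrary polynomials of the correct weights.
We then show that a cyclide of much larger dimension can imitate such equations.

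\begin{lemma}\label{lem:base}
Let $k=(k_1,\ldots,k_s)$ be a multidegree and let $r:=\sum k_i$. We write
$a=(a_1,\ldots,a_r,a_*)$ and $b=(b_1,\ldots,b_r,b_*)$. There exist real polynomials
$h_{ij}(a,b,w)$ of weight $j$, for $i\leq s$ and $1\leq j\leq2k_i$, such that the system
$g_3=g_4=h_{ij}=0$ has at least $3A(k)-k!$ nondegenerate real solutions with $a_*=1$.
\end{lemma}

\begin{proof}
For small $\varepsilon,\theta>0$ we define the following polynomials of weight two:
\[
v_l:=a_l^2-a_*^2+b_*,\qquad z_l:=b_l-\varepsilon2^la_l^2\quad(l<r),\qquad z_r:=b_r-\theta w.
\]
For $S\subseteq\{1,\ldots,r-1\}$ we consider, in the chart $a_*=1$, the system
\[
g_3=g_4=z_1=\cdots=z_r=0,\qquad v_l=0\ \ (l\in S),\qquad a_l=0\ \ (l\leq r,\ l\notin S).
\]
Since $a_r=0$, the equation $g_3=0$ gives $b_*=-\varepsilon\sum_{l\in S}2^la_l^3$.

If $S\neq\emptyset$, then we put $u:=a_{\min S}$. The equations $v_l=0$ say that $a_l=\pm u$
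for $l\in S$ and that $u^2-1=\varepsilon\kappa u^3$, where $\kappa=\sum_{l\in S}\pm2^l\neq0$.
For small $\varepsilon$ each of these $2^{|S|-1}$ cubic equations has three simple nonzero
real roots. If $S=\emptyset$, then $a_1=\cdots=a_r=b_*=0$. In both cases it remains to solve
$g_4=0$, which reads
\[
\theta^2w^2-\ip aa\,w+b_*^2+\textstyle\sum_{l<r}b_l^2=0.
\]
For small $\theta$ this equation has two simple real roots. We thus find $3\cdot2^{|S|}$
nondegenerate real solutions if $S\neq\emptyset$, and two if $S=\emptyset$. At these solutions
$a_l\neq0$ for $l\in S$, and $v_l$ equals $-u^2$ or $-1$ for $l\notin S$.

We number the $r$ polynomials $h_{ij}$ of odd weight by $l=1,\ldots,r$, such that the last one
has weight one. We number those of even weight by $l=1,\ldots,r$ as well. For small $\eta>0$
we define the $l$-th polynomial of odd weight $2j-1$ and the $l$-th polynomial of even weight
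$2j$ as
\[
a_l\prod_{\nu=1}^{j-1}(v_l+\nu\eta\,a_*^2)\qquad\text{and}\qquad\prod_{\nu=1}^{j}(z_l+\nu\eta\,a_*^2),
\]
respectively. A choice of one factor of each polynomial gives a small perturbation of one of
the above systems. No other factor vanishes at the resulting solutions, so these solutions
are nondegenerate for the full system and pairwise distinct. There are $k!$ choices for the
polynomials of even weight. The sum of $2^{|S|}$ over the choices for those of odd weight is
the product of the odd weights, which is $A(k)/k!$. Exactly one of these choices has
$S=\emptyset$. The total number is therefore $k!\,(3A(k)/k!-1)$.
\end{proof}

\begin{proposition}\label{prp:many}
Fix a multidegree $k=(k_1,\ldots,k_s)$. For multidegrees $e$ with $c\geq s$ and $e_i\geq k_i$
for $i\leq s$, we have
\[
M(e)\geq\Big(3-\frac{k!}{A(k)}-o(1)\Big)A(e)\quad\text{as }m\to\infty,\text{ uniformly in }e.
\]
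\end{proposition}

\begin{proof}
Let $r$ and $h_{ij}$ be as in Lemma~\ref{lem:base}, and fix $\Lambda:=3A(k)-k!$ of the solutions
that it provides. We put $k_i:=0$ for $i>s$ and $J:=\{(i,j)\mid k_i<j\leq e_i\}$. We use the
form \eqref{eq:delta} on $\R^n=\R^{r+1}\times\R^J$ and work in the chart $a_*=1$. Until the last
paragraph we assume that $\delta=0$.

\emph{Step 1: expressing the equations by squares.}
We choose linear forms $\mu_1,\ldots,\mu_T$ on $\R^{r+1}$ such that the squares
$(1+\mu_\nu(a))^2$ span the polynomials of degree at most two in $a$. Together with $1+w$ and
the components of $a+b$, they span all polynomials of weight at most two. Every monomial of
weight at most $2k_i$ is a product of $k_i$ monomials of weight at most two. After replacing
$(a,b,w)$ by $(at,bt^2,wt^2)$, we thus find real forms $H_i$ of degree $k_i$ such that
\begin{equation}\label{eq:H}
H_i\big(1+wt^2,\ at+bt^2,\ (1+\mu_1(a)t)^2,\ldots,(1+\mu_T(a)t)^2\big)=\sum_{j=1}^{2k_i}h_{ij}\,t^j.
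\end{equation}

Let $\ell_\nu:=x_0+2\mu_\nu(x)-Kx_\infty$. We choose $K$ so large that the coefficient of $t^2$
in each $\ell_\nu(\gamma)$ is negative at the $\Lambda$ solutions. Near these solutions we have
\[
\ell_\nu(\gamma)=L_\nu^+L_\nu^-,\qquad L_\nu^\pm=1+s_\nu^\pm t,\qquad s_\nu^+>0>s_\nu^-,
\]
where $s_\nu^\pm$ are real analytic in $(a,b,w)$. As $s_\nu^++s_\nu^-=2\mu_\nu(a)$, the square
$(1+\mu_\nu(a)t)^2$ equals
\begin{equation}\label{eq:mix}
p_1(L_\nu^+)^2+p_2L_\nu^+L_\nu^-+p_3(L_\nu^-)^2
\end{equation}
with coefficient vector $(p_1,p_2,p_3)=(\frac14,\frac12,\frac14)$. By the implicit function
theorem there is $\eta>0$ with the following property. If each square in \eqref{eq:H} is
replaced by an expression \eqref{eq:mix} whose coefficient vector has sum $1$ and is within
distance $\eta$ of $(\frac14,\frac12,\frac14)$, then the system $g_3=g_4=0$, $H_i\equiv0$ still
has $\Lambda$ nondegenerate real solutions near the given ones. The data $T$, $H_i$, $K$ and
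$\eta$ depend only on $k$.

\emph{Step 2: obtaining the squares as averages.}
The set $J$ contains $m-1-(r-s)$ pairs $(i,j)$ with $j\geq2$. We partition $J$ into classes
$J_1,\ldots,J_T$ such that these pairs are distributed as evenly as possible. For
$(i,j)\in J_\nu$ and small $\tau\geq0$ we set
\[
P_{ij}:=\prod_{l=1}^j(\ell_\nu-l\tau x_\infty).
\]
Let $\overline Y_\nu$ be the average of the linear forms
\begin{equation}\label{eq:Y}
\frac{(2j-1)Y_{ij}-\ell_\nu}{2j-2}
\end{equation}
over the pairs $(i,j)\in J_\nu$ with $j\geq2$. We put
$F_{i,k_i}:=H_i(x_0,x,\overline Y_1,\ldots,\overline Y_T)$ for $i\leq s$ and $F_{i,0}:=0$ for
$i>s$. These forms vanish at $o$ by \eqref{eq:H}.

For $(a,b,w)$ near the $\Lambda$ solutions, $P_{ij}(\gamma)$ is a product of $2j$ real linear
factors with constant term $1$, which are labeled by $(l,\pm)$. They equal $L_\nu^\pm$ if
$\tau=0$. They are pairwise distinct for small $\tau>0$, since the quadratic factors differ by
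nonzero multiples of $t^2$. A \emph{selection} is a choice of two of these labels for each
$(i,j)\in J$. The number of selections is $\prod_J\binom{2j}2=A(e)/A(k)$. To a selection we
associate the system
\begin{equation}\label{eq:sel}
g_3=g_4=0,\quad F_{i,k_i}(\gamma)\equiv0,\quad
Y_{ij}(\gamma)\equiv\text{product of the two selected factors}.
\end{equation}

Suppose that $\tau=0$ and that the selection is uniformly random. For $j\geq2$ the selected
product is $(L_\nu^+)^2$, $L_\nu^+L_\nu^-$ or $(L_\nu^-)^2$, with probabilities
\[
\frac{j-1}{4j-2},\qquad\frac j{2j-1}\qquad\text{and}\qquad\frac{j-1}{4j-2}.
\]
Substituting it into \eqref{eq:Y} gives an expression \eqref{eq:mix} whose coefficient vector
has sum $1$, entries of absolute value at most $2$, and mean $(\frac14,\frac12,\frac14)$. These
random vectors are independent. By Chebyshev's inequality, with probability $1-O(1/m)$ the
coefficient vectors of all the $\overline Y_\nu$ are within distance $\eta$ of this mean, where
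the implied constant depends only on $k$. For such a selection, \eqref{eq:sel} has $\Lambda$
nondegenerate real solutions by Step~1. We fix $\tau>0$ so small that all these solutions
persist. Different selections now yield different solutions, since the linear factors of each
$P_{ij}(\gamma)$ are distinct.

\emph{Step 3: one system for all selections.}
As $Y_{ij}(\gamma)$ has constant term $1$, there is a unique expression
\[
P_{ij}(\gamma)=Y_{ij}(\gamma)\,Q_{ij}+t^{2j-1}R_{ij},\qquad\deg_tQ_{ij}\leq2j-2,\quad\deg_tR_{ij}\leq1.
\]
The coefficients of $Q_{ij}$ and $R_{ij}$ are polynomials in the unknowns. If
$Y:=Y_{ij}(\gamma)$ is a selected product, then $R_{ij}=0$. Moreover, the derivative of
$R_{ij}$ with respect to the two unknown coefficients of $Y$ is invertible there. Indeed, an
element $\dot Y$ of its kernel satisfies $\dot YQ_{ij}+Y\dot Q_{ij}=0$. Here $Y$ has degree two
and is coprime to $Q_{ij}$, so $\dot Y$ is a constant multiple of $Y$, and $\dot Y(0)=0$ implies
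that $\dot Y=0$. Consequently, the single system
\begin{equation}\label{eq:one}
g_3=g_4=0,\qquad F_{i,k_i}(\gamma)\equiv0,\qquad R_{ij}\equiv0\quad((i,j)\in J)
\end{equation}
has at least $(1-O(1/m))\,\Lambda\,A(e)/A(k)$ nondegenerate real solutions.

\emph{Step 4: raising the degrees.}
We treat the pairs $(i,j)\in J$ one at a time, in lexicographic order. For small
$\varepsilon_{ij}>0$ we define
\[
F_{i,j}:=Y_{ij}\,(F_{i,j-1}+\varepsilon_{ij}x_0^{j-1})-\varepsilon_{ij}P_{ij}.
\]
This is a form of degree $j$ that vanishes at $o$. We have
\[
F_{i,j}(\gamma)=Y_{ij}(\gamma)\,G-\varepsilon_{ij}t^{2j-1}R_{ij},\qquad
G:=F_{i,j-1}(\gamma)+\varepsilon_{ij}\big((1+wt^2)^{j-1}-Q_{ij}\big),
\]
where $G$ has degree at most $2j-2$ in $t$ and no constant term. The coefficients of
$F_{i,j}(\gamma)$ are obtained from those of $G$ and $R_{ij}$ by an invertible triangular
matrix. Thus $F_{i,j}(\gamma)\equiv0$ is equivalent to $G\equiv R_{ij}\equiv0$, which is a small
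perturbation of $F_{i,j-1}(\gamma)\equiv R_{ij}\equiv0$. If $\varepsilon_{ij}$ is small enough,
then we can therefore replace the latter equations by $F_{i,j}(\gamma)\equiv0$ without losing
any of our nondegenerate real solutions.

In the end, \eqref{eq:one} has become the system $\Sigma(F)$ for $F:=(F_{i,e_i})_i$ and
$\delta=0$. Our solutions persist if we first pass to a small $\delta>0$ and then, by
Lemma~\ref{lem:proper}, to a nearby regular tuple. Hence
$M(e)\geq(1-O(1/m))\,\Lambda\,A(e)/A(k)$.
\end{proof}

\section{Combining the results}\label{sec:results}

We will use the following standard fact. On a nonsingular complex projective variety $X$,
every line or nonsingular conic $C$ through a general point is \emph{free}, which means that
$T_X|_C$ is globally generated \cite[II.3.10 and II.3.11]{rat}. In particular,
$-K_X\cdot C\geq2$, and the normal bundle of $C$ is trivial if equality holds.

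\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $X$ be an $e$-cyclide. By adjunction, $-K_X$ is the class of a hyperplane section. Hence a
general point $p$ lies on no line of $X$, and every circle in $X$ through $p$ has trivial normal
bundle. If we move a general real point $p$ to $o$, then \eqref{eq:lin} is therefore injective,
and the equations of $X$ form a regular tuple $F$. So every $\lambda$-circled piece of $X$
satisfies $\lambda=\lambda(F)$ for some regular $F$.

Conversely, let $F$ be regular. By Lemma~\ref{lem:proper} and Bertini's theorem we may assume,
without changing $\lambda(F)$, that $F$ defines an $e$-cyclide $X$. A real point of $X$ near $o$
is moved to $o$ by a small translation, which changes $F$ only slightly. Thus a neighborhood of
$o$ in $X$ is a $\lambda(F)$-circled piece. The first assertion now follows from
Lemma~\ref{lem:wall}, and the inequalities follow from Lemma~\ref{lem:examples} and
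\eqref{eq:M}.

Let $s\geq2$ be an integer. If $m$ is large, then $e$ has an entry that is at least $s$, or it
has at least $s$ entries. After reordering $e$, we may apply Proposition~\ref{prp:many} with
$k=(s)$ or with $k=(2,\ldots,2)$ of length $s$. In both cases $k!/A(k)\leq3^{1-s}$. As $s$ is
arbitrary and $M(e)\leq N(e)\leq3A(e)$, we obtain the asserted limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The upper bounds follow from Lemma~\ref{lem:contact} and Proposition~\ref{prp:upper}. The case
of equality is Proposition~\ref{prp:complex} with $e=(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blum}]
Let $X$ be nonsingular and let $C\subset X$ be a real circle through a general real point $p$.
As $C$ is free, the variety of conics in $X$ through $p$ is nonsingular at its real point $C$.
If $C$ is not isolated, then it follows that $X$ contains infinitely many real circles through
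$p$. So in both settings of the corollary the real circles are isolated, and $\lambda\leq N_m$
by Theorem~\ref{thm:bound}a. For the lower bounds we take pieces of general $(m)$-cyclides,
which belong to both settings by Proposition~\ref{prp:complex}. As in the proof of
Theorem~\ref{thm:types}, such a piece can be chosen to be $M((m))$-circled. We conclude with
Lemma~\ref{lem:examples} and the limit in Theorem~\ref{thm:types}.
\end{proof}

\end{document}
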